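# Large deviations for mean-field SGD from Sanov's theorem and Peano's argument

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hirsch and Willhalm proved annealed and quenched large deviation principles for the weight trajectories of a wide one-hidden-layer network trained by stochastic gradient descent (SGD). We give one short proof of both, under weaker assumptions. The trained network is a deterministic function of two independent empirical measures. Their large deviations follow from Sanov's theorem, and the function converges by the argument of Peano's existence theorem. We also correct two points in the printed annealed statement, and show by examples that the corrections are necessary.

## 1. Setting and results

### The model

Fix $T>0$, a compact set $K\subset\mathbb R^d$, an initial law $\nu\in\mathcal P(K)$ and a data law $\pi\in\mathcal P(\mathbb R^d)$. Write data as $x=(z,y)$ and weights as $\theta=(c,w)$, with $y,c\in\mathbb R$ and $z,w\in\mathbb R^{d-1}$. For an activation function $\sigma$ and a law $m$ of weights, set
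$$
F(z,m)=\int c\,\sigma(z\cdot w)\,m(d\theta),\qquad
A(x,\theta;m)=\big(y-F(z,m)\big)\big(\sigma(z\cdot w),\ c\,\sigma'(z\cdot w)z\big).
$$

Let $N=\lfloor nT\rfloor$, with $n\ge 1/T$. Given $\mu\in\mathcal P(K)$ and data $x_1,\dots,x_N$, SGD is the recursion
$$
\Theta_0\sim\mu,\qquad
\Theta_{k/n}=\Theta_{(k-1)/n}+\tfrac1nA\big(x_k,\Theta_{(k-1)/n};\operatorname{Law}\Theta_{(k-1)/n}\big),\tag{1}
$$
extended by $\Theta_t=\Theta_{\lfloor nt\rfloor/n}$. Encode the data by the measure
$$
\rho=\frac1n\sum_{k\le N}\delta_{(k/n,\,x_k)},
$$
and let $\mathcal M_n$ be the set of all such measures. Let $S_n(\mu,\rho)$ be the law of the path (1) on the Skorokhod space $\mathcal X=D([0,T],\mathbb R^d)$.

All spaces of measures carry the weak topology, and $\rho(g)$ means $\int g\,d\rho$. By induction, the position after $k$ steps depends continuously on the starting point, on $\mu$ and on the data. Hence $S_n:\mathcal P(K)\times\mathcal M_n\to\mathcal P(\mathcal X)$ is continuous.

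Now take i.i.d. initial weights $\theta_0^1,\dots,\theta_0^n\sim\nu$ and, independently, i.i.d. data $X_1,\dots,X_N\sim\pi$. The empirical measure of the $n$ weight trajectories is exactly
$$
\theta^n=S_n(\mu_n,L_n),\qquad
\mu_n=\frac1n\sum_{i\le n}\delta_{\theta_0^i},\qquad
L_n=\frac1n\sum_{k\le N}\delta_{(k/n,\,X_k)}.
$$

Let $H$ denote relative entropy. For a finite measure $\rho$ on $[0,T]\times\mathbb R^d$, put $R(\rho)=H(\rho\mid dt\otimes\pi)$ if $\rho=dt\,\rho_t(dx)$ for a probability kernel $(\rho_t)$. Otherwise put $R(\rho)=\infty$.

Let $\operatorname{Sol}(\mu,\rho)$ be the set of laws of continuous processes $\Theta=(c,w)$ such that $\Theta_0\sim\mu$ and, almost surely,
$$
\Theta_t=\Theta_0+\int_{[0,t]\times\mathbb R^d}A(x,\Theta_s;\operatorname{Law}\Theta_s)\,\rho(ds,dx),\qquad 0\le t\le T.\tag{2}
$$
We require $\sup_t\mathbb E|c_t|<\infty$, so that $F$ is defined.

### The theorem

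Put $h(x)=(1+|y|)(1+|z|)$. We use the following conditions.

- **(A)** $\sigma\in C^1(\mathbb R)$, and $|\sigma|,|\sigma'|\le B$ for some constant $B$.
- **(E)** $\int e^{ah}\,d\pi<\infty$ for all $a>0$.
- **(U$_\mu$)** $\operatorname{Sol}(\mu,\rho)$ has at most one element whenever $R(\rho)<\infty$.

Large deviation principles (LDPs) have speed $n$ unless stated otherwise. A rate function is *good* if its level sets are compact.

**Theorem 1.** *Assume (A) and (E).*

*(a) (Annealed.) Suppose (U$_\mu$) holds whenever $H(\mu\mid\nu)<\infty$. Then $\theta^n$ satisfies the LDP in $\mathcal P(\mathcal X)$ with good rate function*
$$
J(\eta)=\inf\{H(\mu\mid\nu)+R(\rho):\ \eta\in\operatorname{Sol}(\mu,\rho)\}.
$$

*(b) (Quenched.) Suppose (U$_\nu$) holds, and let $\mu_n\to\nu$ be a deterministic sequence in $\mathcal P(K)$. Then $S_n(\mu_n,L_n)$ satisfies the LDP in $\mathcal P(\mathcal X)$ with good rate function*
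$$
\eta\mapsto\inf\{R(\rho):\ \eta\in\operatorname{Sol}(\nu,\rho)\}.
$$

The proof also shows that $\operatorname{Sol}(\mu,\rho)$ is nonempty for every pair of finite cost. So if uniqueness is assumed in some wider class of solutions, the theorem holds for that class too.

### Previous work

The law of large numbers for this model was proved by Sirignano and Spiliopoulos [SS]; see also [MMN]. The annealed and quenched LDPs are due to Hirsch and Willhalm [HW], and the annealed LDP is their main theorem. Besides compact support of $\nu$, they assume:

- (CONT): $\sigma$ is bounded, and $\sigma,\sigma'$ are Lipschitz.
- (DEXP): $|z|^2$ and $|y|^4$ have all exponential moments under $\pi$.
- (UNQ): equation (2) has a unique solution in law whenever $R(\rho)<\infty$.

I know of no proof other than theirs. It takes fifteen lemmas. It uses a variational representation over adapted random controls, tightness of the controlled measures, and truncation and martingale arguments to identify their limits. It then needs a separate proof that the rate function is good, and a theorem passing from quenched to annealed LDPs. Recent related papers treat other questions, such as uniform-in-time concentration [GNS] and large deviations at initialization [MPPTT].

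### What is new

The main contribution is the proof, which occupies Sections 2–5 and needs none of the steps just listed. The network enters only through one lemma about deterministic data, Lemma 4.

The hypotheses are also weaker. Clearly (CONT) implies (A). Since $h\le 3+|y|^4+|z|^2$, (DEXP) implies (E) by Cauchy–Schwarz. Gaussian inputs with bounded labels violate (DEXP) but satisfy (E), and Proposition 5 verifies uniqueness for them under (CONT).

Theorem 1(b), rescaled to speed $N$, contains the quenched theorem of [HW]. Theorem 1(a) contains their annealed theorem once two points in its statement are corrected.

1. **Speed.** Put $I_\mu(\eta)=\frac1T\inf\{R(\rho):\eta\in\operatorname{Sol}(\mu,\rho)\}$. The rate printed in [HW] is $\inf_\mu\big(H(\mu\mid\nu)+I_\mu\big)$. This adds a cost at speed $n$ to a cost at speed $N$. It equals $J$ when $T=1$. In general the rate is $J=\inf_\mu\big(H(\mu\mid\nu)+TI_\mu\big)$ at speed $n$, or equivalently $J/T$ at speed $N$.

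2. **Uniqueness.** (UNQ) is displayed in [HW] with initial law $\nu$. Their annealed proof applies the quenched theorem to other initial laws, and so uses (UNQ) for those as well. We make this explicit, and require it only when $H(\mu\mid\nu)<\infty$.

Section 6 shows that the statement is false if either correction is omitted.

Writing a particle system as a function of the empirical measure of its inputs is an idea of Tanaka [T]. It is used for large deviations of diffusions in [CDFM] and [DLR].

### Standard facts used

All spaces below are Polish. We use Skorokhod's representation theorem, elementary properties of relative entropy, and four textbook facts.

- **Sanov's theorem** [DZ, Theorem 6.2.10]. The empirical measure of $n$ i.i.d. samples from $m$ satisfies the LDP with good rate function $H(\cdot\mid m)$.
- **Products** [LS, Section 2]. If two independent sequences satisfy LDPs with good rate functions, then so does the pair, with the sum of the rate functions.
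- **Tightness** [B, Theorem 15.5]. Suppose càdlàg processes $\Theta^n$ have tight initial values and, for each $\varepsilon>0$,
$$\lim_{\delta\to0}\limsup_n\mathbb P\Big(\sup_{|t-s|\le\delta}|\Theta^n_t-\Theta^n_s|>\varepsilon\Big)=0.$$
Then their laws are tight on $\mathcal X$, and every limit is concentrated on continuous paths.
- **Uniform integrability** [B, Section 5]. Suppose finite measures $\rho_n$ converge to $\rho$. If $g$ is $\rho$-a.e. continuous and uniformly integrable with respect to $(\rho_n)$, then $g\in L^1(\rho)$ and $\rho_n(g)\to\rho(g)$.

## 2. A contraction lemma

Extensions of the contraction principle to sequences of maps are well known; see [DZ, Section 4.2] and [G]. We prove the version we need.

**Lemma 2.** *Let $\xi_n$ satisfy the LDP in $E$ with good rate function $I$. Let $S_n$ be Borel maps into $E'$, defined on Borel sets that contain $\xi_n$ almost surely. For each $p$ with $I(p)<\infty$, let $\Sigma(p)\subset E'$ have at most one element. Suppose that for each $M>0$ there are Borel sets $G_n^M$ in the domain of $S_n$ such that:*

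*(i) $\mathbb P(\xi_n\notin G_n^M)\le e^{-nM}$;*

*(ii) if $p_n\in G_n^M$ and $p_n\to p$ along a subsequence, with $I(p)<\infty$, then $S_n(p_n)$ converges along a further subsequence to an element of $\Sigma(p)$.*

*Then each $\Sigma(p)$ is a singleton $\{S(p)\}$, and $S_n(\xi_n)$ satisfies the LDP with good rate function $I'(q)=\inf\{I(p):S(p)=q\}$. The infimum is attained when it is finite.*

**Proof.** Let $I(p)<M$ and let $U\ni p$ be open. The lower bound for $\xi_n$ and (i) give
$$
\liminf_n\tfrac1n\log\mathbb P(\xi_n\in U\cap G_n^M)\ge-I(p).\tag{3}
$$
In particular, $p$ is a subsequential limit of points $p_n\in G_n^M$. By (ii), $\Sigma(p)$ is nonempty, so $S(p)$ is defined.

Next, let $I(p)<\infty$, let $M>0$, and let $O\ni S(p)$ be open. There is an open set $U\ni p$ such that
$$
S_n(U\cap G_n^M)\subset O\quad\text{for all large }n.\tag{4}
$$
Otherwise, shrinking balls around $p$ would produce a sequence contradicting (ii).

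*Lower bound.* Let $O$ be open and $S(p)\in O$. Take $M>I(p)$. Then (3) and (4) give $\liminf_n\frac1n\log\mathbb P(S_n(\xi_n)\in O)\ge-I(p)$.

*Upper bound.* Let $\Gamma$ be closed and $0<M<\inf_\Gamma I'$. Apply (4), with $O=\Gamma^c$, at each point of the compact set $\{I\le M\}$. Let $U$ be the union of a finite subcover. For large $n$,
$$
\mathbb P(S_n(\xi_n)\in\Gamma)\le\mathbb P(\xi_n\notin U)+e^{-nM}.
$$
Since $I>M$ on the closed set $U^c$, we get $\limsup_n\frac1n\log\mathbb P(S_n(\xi_n)\in\Gamma)\le-M$.

*Goodness.* Take $p,M,O,U$ as in (4). Any $p'\in U$ with $I(p')<M$ is a subsequential limit of points of $U\cap G_n^M$, so $S(p')\in\overline O$ by (ii). Thus $S$ is continuous on $\{I<M\}$ for every $M$. Since $I$ is good, the infimum defining $I'$ is attained when finite, and $\{I'\le a\}=S(\{I\le a\})$ is compact. ∎

## 3. Large deviations of the data

The next lemma is a time-dependent form of Sanov's theorem. Results of this type are classical [DZa]. We derive it from the ordinary theorem by ranking random times, a device also used for random permutations [BDMW].

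**Lemma 3.** *$L_n$ satisfies the LDP with good rate function $R$ in the space of finite measures on $[0,T]\times\mathbb R^d$.*

**Proof.** Let $\lambda$ be Lebesgue measure on $[0,1]$. Take i.i.d. $U_k\sim\lambda$, independent of the data. Since $N/n\to T$, Sanov's theorem shows that
$$\gamma_n=\frac1N\sum_{k\le N}\delta_{(U_k,X_k)}$$
satisfies the LDP with good rate function $T\,H(\cdot\mid\lambda\otimes\pi)$.

For $\gamma\in\mathcal P([0,1]\times\mathbb R^d)$, let $\varphi_\gamma$ be the distribution function of its first marginal. For $0<\tau\le T$, define a measure $\Phi_\tau\gamma$ by
$$
(\Phi_\tau\gamma)(g)=\tau\int g\big(\tau\varphi_\gamma(u),x\big)\,\gamma(du,dx).
$$
Then $\Phi_{N/n}\gamma_n=\frac1n\sum_k\delta_{(\operatorname{rank}(U_k)/n,\,X_k)}$. This has the same law as $L_n$, because the ranks form a permutation independent of the i.i.d. data.

Suppose $\gamma_n'\to\gamma$ and $H(\gamma\mid\lambda\otimes\pi)<\infty$. The first marginal $\alpha$ of $\gamma$ has no atoms, so $\varphi_{\gamma_n'}\to\varphi_\gamma$ uniformly. Testing against bounded Lipschitz $g$ gives $\Phi_{N/n}\gamma_n'\to\Phi_T\gamma$. The same holds along subsequences. Lemma 2, with $G_n^M$ the whole space, gives the LDP for $L_n$ with good rate function
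$$
\rho\mapsto\inf\{T\,H(\gamma\mid\lambda\otimes\pi):\ \Phi_T\gamma=\rho\}.
$$

It remains to identify this with $R$. Let $\gamma$ have finite entropy and let $\rho=\Phi_T\gamma$. The map $(u,x)\mapsto(T\varphi_\gamma(u),x)$ sends $\gamma$ to $\rho/T$, and sends $\alpha\otimes\pi$ to $(dt\otimes\pi)/T$. So $\rho$ has time marginal $dt$. Since taking images does not increase relative entropy,
$$
R(\rho)/T\le H(\gamma\mid\alpha\otimes\pi)=H(\gamma\mid\lambda\otimes\pi)-H(\alpha\mid\lambda)\le H(\gamma\mid\lambda\otimes\pi).
$$
Conversely, if $R(\rho)<\infty$, let $\gamma$ be the image of $\rho/T$ under $(t,x)\mapsto(t/T,x)$. Then $\Phi_T\gamma=\rho$, and equality holds throughout. ∎

## 4. Peano's argument

In this section the data are deterministic.

**Lemma 4.** *Assume (A). Suppose that, along a subsequence, $\mu_n\to\mu$ in $\mathcal P(K)$ and $\rho_n\to\rho$ with $\rho_n\in\mathcal M_n$. Suppose also that*
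$$
\varepsilon(r):=\sup_n\rho_n\big(h\mathbf 1_{h>r}\big)\to0\quad\text{as }r\to\infty.\tag{5}
$$
*Then $S_n(\mu_n,\rho_n)$ converges along a further subsequence to an element of $\operatorname{Sol}(\mu,\rho)$.*

**Proof.** Let $\Theta^n=(c^n,w^n)$ have law $S_n(\mu_n,\rho_n)$, and set $\Theta^n_{0-}=\Theta_0^n$. The recursion (1) says exactly that
$$
\Theta^n_t=\Theta^n_0+\rho_n(f_n\mathbf 1_{s\le t}),\qquad
f_n(s,x):=A\big(x,\Theta^n_{s-};\operatorname{Law}\Theta^n_{s-}\big).\tag{6}
$$
Below, $C$ denotes deterministic constants independent of $n$.

*Compactness.* By (5), $\rho_n(h)\le C$. We first bound the output weights by the discrete Gronwall argument also used in [SS, HW]. Let $b_k$ be the essential supremum of $|c^n_{k/n}|$. At step $k$ we have $|F|\le Bb_{k-1}$, so
$$
b_k\le(1+B^2/n)\,b_{k-1}+B|y_k|/n.
$$
Hence $b_k\le e^{B^2T}\big(b_0+B\rho_n(h)\big)\le C$, and therefore $|f_n|\le Ch$. Splitting the integral in (6) at $h=r$ gives, almost surely,
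$$
|\Theta^n_t-\Theta^n_s|\le Cr\big(|t-s|+1/n\big)+C\varepsilon(r)\qquad\text{for all }s,t\text{ and }r>0.
$$
So the paths are uniformly bounded and the tightness criterion applies.

Pass to a weakly convergent subsequence and use Skorokhod's representation. We may then assume that $\Theta^n\to\Theta$ almost surely, where $\Theta$ is continuous. Convergence in $\mathcal X$ to a continuous path is uniform. Thus $\|\Theta^n-\Theta\|_\infty\to0$ almost surely and, by boundedness, in $L^1$. In particular, $\Theta$ is bounded and $\Theta_0\sim\mu$.

*Passing to the limit.* We have
$$
\sup_s\big|F(z,\operatorname{Law}\Theta^n_{s-})-F(z,\operatorname{Law}\Theta_s)\big|
\le C(1+|z|)\,\mathbb E\|\Theta^n-\Theta\|_\infty .
$$
Fix a sample point outside a null set, and put $f(s,x)=A(x,\Theta_s;\operatorname{Law}\Theta_s)$. Then $f$ is continuous, $|f|\le Ch$, and $f_n\to f$ uniformly on each compact set $[0,T]\times\{h\le r\}$. Therefore $\limsup_n\rho_n(|f_n-f|)\le 2C\varepsilon(r)$ for every $r$, so $\rho_n(|f_n-f|)\to0$.

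The time marginal of $\rho$ is Lebesgue measure. So for every $t$, the function $f\mathbf 1_{s\le t}$ is $\rho$-a.e. continuous. It is uniformly integrable by (5). It follows that
$$\rho_n(f_n\mathbf 1_{s\le t})\to\rho(f\mathbf 1_{s\le t}).$$
Letting $n\to\infty$ in (6) gives (2). ∎

## 5. Proof of Theorem 1

The sequence $\mu_n$ satisfies the LDP in $\mathcal P(K)$ with a good rate function $I_0$. In case (a), $I_0=H(\cdot\mid\nu)$ by Sanov's theorem. In case (b), $I_0$ is $0$ at $\nu$ and $\infty$ elsewhere. By Lemma 3 and independence, $\xi_n=(\mu_n,L_n)$ satisfies the LDP with good rate function $I_0(\mu)+R(\rho)$.

Using (E), choose $r_j\uparrow\infty$ such that $\int_{h>r_j}e^{jh}\,d\pi\le2^{-j}$ for $j\ge1$. Put $V=0$ on $\{h\le r_1\}$ and $V=jh$ on $\{r_j<h\le r_{j+1}\}$. Then
$$
\int e^V d\pi\le2\qquad\text{and}\qquad h\mathbf 1_{h>r_j}\le V/j.\tag{7}
$$

Apply Lemma 2 with
$$
\Sigma=\operatorname{Sol},\qquad G_n^M=\mathcal P(K)\times\{\rho\in\mathcal M_n:\ \rho(V)\le M+T\}.
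$$
By the uniqueness hypothesis, $\Sigma$ has at most one element at each point of finite rate. Markov's inequality gives (i):
$$
\mathbb P\big(L_n(V)>M+T\big)\le e^{-n(M+T)}2^N\le e^{-nM}.
$$
By (7), every sequence in $G_n^M$ satisfies (5), so Lemma 4 gives (ii). The conclusion of Lemma 2 is Theorem 1. ∎

## 6. Complements

This section is not used in the proof above. It gives a criterion for uniqueness and justifies the two corrections.

If $R(\rho)<\infty$ and $g=g(x)\ge0$, the entropy inequality gives
$$
\rho(g)\le R(\rho)+T\log\int e^g\,d\pi.\tag{8}
$$
So $\rho(h)<\infty$ under (E). Under (A), any solution of (2) satisfies $|y-F|\le C(1+|y|)$. The equation then gives $|c_t|\le C$, and hence $|A|\le Ch$. Thus every solution has uniformly bounded paths.

### 6.1. A criterion for uniqueness

Uniqueness is verified in [HW] for compactly supported $\pi$. The following criterion also covers Gaussian inputs with bounded labels.

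**Proposition 5.** *Assume (CONT) and (E). Put $\ell(x)=(1+|y|)(1+|z|)^2$, and suppose $\int e^{a\ell}d\pi<\infty$ for some $a>0$. Then (U$_\mu$) holds for every $\mu\in\mathcal P(K)$.*

**Proof.** Couple two solutions so that $\Theta_0=\Theta_0'$, and let $\Delta(t)=\mathbb E|\Theta_t-\Theta'_t|$. Boundedness of the paths and (CONT) give
$$
\big|A(x,\Theta_s;\operatorname{Law}\Theta_s)-A(x,\Theta'_s;\operatorname{Law}\Theta'_s)\big|
\le C\ell(x)\big(|\Theta_s-\Theta_s'|+\Delta(s)\big).
$$
Hence $\Delta(t)\le 2C\int_0^t\rho_s(\ell)\Delta(s)\,ds$. By (8), $\rho(\ell)<\infty$, so Gronwall's lemma gives $\Delta=0$. ∎

### 6.2. The factor $T$ is necessary

Only the time-zero marginal $\mu=\eta_0$ contributes to $J(\eta)$. Thus $J(\eta)=H(\eta_0\mid\nu)+TI_{\eta_0}(\eta)$, while the printed formula is $H(\eta_0\mid\nu)+I_{\eta_0}(\eta)$.

Take $\sigma\equiv1$, inputs $z=0$, labels uniform on $\{-1,1\}$, and $\nu$ uniform on two points. Changing only the initial law gives an $\eta$ with $0<H<\infty$ and $I=0$. Changing only the labels, to the constant $1$, gives an $\eta$ with $H=0$ and $0<I<\infty$. Here $I>0$ because the infimum is attained and $dt\otimes\pi$ produces a different solution.

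So for $T\ne1$ the printed formula is not a constant multiple of $J$. By uniqueness of rate functions, it is not the rate function at any speed proportional to $n$.

### 6.3. Uniqueness for $\nu$ alone is not enough

**Proposition 6.** *There is a model with $T=1$ and finitely supported $\nu$ that satisfies (CONT) and (DEXP), in which $\operatorname{Sol}(\nu,\rho)$ is a singleton whenever $R(\rho)<\infty$, but the annealed lower bound with rate $J$ fails.*

**Proof.** Write $\theta=(c,u,v)\in\mathbb R^3$. Let $\sigma$ be smooth and nondecreasing, equal to $0$ on $(-\infty,0]$ and to $1$ on $[1,\infty)$. Let $\nu$ be uniform on the three points
$$\theta_\pm=(\pm1,2,-1),\qquad\theta_*=(0,2,0).$$
With probability $1/2$ the data point is $x_0=((1,0),0)$. Otherwise it is $x_\zeta=((0,\zeta),\sqrt\zeta)$, where $\zeta\ge1$ has density proportional to $e^{-\zeta^{9/4}}$. Then (CONT) and (DEXP) hold.

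*Uniqueness from $\nu$.* Constant paths solve (2). For any solution, put $\delta_t=|\Theta_t-\Theta_0|$. Since $F((1,0),\nu)=0$, we have $|F((1,0),\operatorname{Law}\Theta_t)|\le C\,\mathbb E\delta_t$. Also,
$$\sigma(\zeta v_t)\le C\zeta\delta_t,\qquad |c_t\sigma'(\zeta v_t)|\le C|c_t|\mathbf 1_{v_t>0}\le 2C\delta_t.$$
The last inequality holds because either $c_0=0$, or $|c_0|=1$ and $v_0=-1$. Hence $|A|\le Ch(x)(\delta_t+\mathbb E\delta_t)$ on the support of $\pi$. Gronwall's lemma gives $\delta=0$.

*A set that SGD never visits.* SGD never changes $v$, because $\sigma'(\zeta v)=0$ for $v\le0$. So the open set $O=\{\eta:\eta(\sup_tv_t>0)>0\}$ satisfies $\mathbb P(\theta^n\in O)=0$ for all $n$. It remains to find $\eta\in O$ with $J(\eta)<\infty$.

*A solution in $O$.* Take $\mu=\frac12(\delta_{\theta_-}+\delta_{\theta_*})$. For $t\le\frac12$, let $\rho_t=\delta_{x_0}$. For $t>\frac12$, let $\rho_t$ be the law of $x_\zeta$ under $q(d\zeta)=\frac73\zeta^{-10/3}\mathbf 1_{\zeta\ge1}\,d\zeta$. Then $H(\mu\mid\nu)<\infty$, and $R(\rho)<\infty$ because $\int\zeta^{9/4}dq<\infty$.

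Up to time $\frac12$ only the output weights move, according to $\dot c=-\mathbb Ec$. The particle started at $\theta_*$ reaches $c_*=\frac12(1-e^{-1/2})\in(0,1)$. Afterwards the other particle stays at rest, and this one must solve
$$
\begin{aligned}
\dot c&=P(c,v):=\int\big(\sqrt\zeta-\tfrac c2\sigma(\zeta v)\big)\,\sigma(\zeta v)\,q(d\zeta),\\
\dot v&=Q(c,v):=c\int\big(\sqrt\zeta-\tfrac c2\sigma(\zeta v)\big)\,\sigma'(\zeta v)\,\zeta\,q(d\zeta).
\end{aligned}
$$
Both functions are continuous, since $\int\zeta^{3/2}dq<\infty$. For $c$ near $c_*$ and small $v>0$, we have $|P|\le Cv$ and, for some $\kappa>0$,
$$
Q\ge\kappa\int_1^\infty\zeta^{-11/6}\sigma'(\zeta v)\,d\zeta
=\kappa v^{5/6}\int_v^1s^{-11/6}\sigma'(s)\,ds\ge\tfrac\kappa2v^{5/6}.
$$
So $P/Q$ extends continuously to $v=0$. Peano's theorem gives a local solution $c=\psi(v)$ of $dc/dv=P/Q$ with $\psi(0)=c_*$. Since $v^{-5/6}$ is integrable at $0$, the relation
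$$t-\tfrac12=\int_0^{v_t}\frac{dv}{Q(\psi(v),v)},\qquad c_t=\psi(v_t),$$
defines a solution with $v_t>0$ just after time $\frac12$. It extends to time $1$, because $|P|\le C(1+|c|)$ and $|Q|\le C(1+|c|)^2$ rule out blow-up. The resulting law lies in $O\cap\operatorname{Sol}(\mu,\rho)$. ∎

## References

- [B] P. Billingsley, *Convergence of Probability Measures*, 1st ed., Wiley, 1968.
- [BDMW] J. Borga, S. Das, S. Mukherjee, P. Winkler, Large deviation principle for random permutations, arXiv:2206.04660.
- [CDFM] M. Coghi, J.-D. Deuschel, P. Friz, M. Maurelli, Pathwise McKean–Vlasov theory with additive noise, arXiv:1812.11773.
- [DLR] F. Delarue, D. Lacker, K. Ramanan, From the master equation to mean field game limit theory: large deviations and concentration of measure, arXiv:1804.08550.
- [DZa] A. Dembo, T. Zajic, Large deviations: from empirical mean and measure to partial sums process, *Stochastic Process. Appl.* 57 (1995).
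- [DZ] A. Dembo, O. Zeitouni, *Large Deviations Techniques and Applications*, 2nd ed., Springer, 1998.
- [G] J. Garcia, An extension of the contraction principle, *J. Theoret. Probab.* 17 (2004).
- [GNS] A. Guillin, B. Nectoux, P. Stos, Uniform-in-time concentration in two-layer neural networks via transportation inequalities, arXiv:2603.01842.
- [HW] C. Hirsch, D. Willhalm, Large deviations of one-hidden-layer neural networks, arXiv:2403.09310.
- [LS] J. Lynch, J. Sethuraman, Large deviations for processes with independent increments, *Ann. Probab.* 15 (1987).
- [MMN] S. Mei, A. Montanari, P.-M. Nguyen, A mean field view of the landscape of two-layers neural networks, arXiv:1804.06561.
- [MPPTT] C. Macci, B. Pacchiarotti, K. Papagiannouli, G. L. Torrisi, D. Trevisan, Functional large deviations for wide deep neural networks with Gaussian initialization and Lipschitz activations, arXiv:2601.18276.
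- [SS] J. Sirignano, K. Spiliopoulos, Mean field analysis of neural networks: a law of large numbers, *SIAM J. Appl. Math.* 80 (2020).
- [T] H. Tanaka, Limit theorems for certain diffusion processes with interaction, in *Stochastic Analysis (Katata/Kyoto, 1982)*, North-Holland, 1984.
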